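# Drift in period-multiplying and oscillatory instabilities of periodic orbits with spatio-temporal symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rucklidge and Silber (1997) determined which bifurcations of pulsating waves (PW), alternating pulsating waves (APW) and alternating rolls (AR) create drifting solutions. They assumed that the critical Floquet multiplier is $+1$ and that the spatial period is preserved. We remove both assumptions. For PW and APW we settle the question for every Bloch wavevector. In contrast to the period-preserving case, APW can drift after a steady bifurcation. This is possible exactly when the denominator of the wavevector, as a Gaussian integer, is $p(1+i)$ with $p\ge2$. The speed is then of order $|\mu|^p$, where $\mu$ is the bifurcation parameter. For AR we list all steady instabilities and decide whether drift is possible in all families but one. Speeds of order $|\mu|^{q/2}$ occur for every integer $q\ge2$. In the remaining family, a positive proportion of wavevectors force drifting branches that the equivariant branching lemma cannot detect. For oscillatory instabilities we prove a dichotomy valid on any planar lattice: either some branch drifts with speed of order $|\mu|$, or all drift is beyond all orders.

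## 1. Introduction

A pattern that breaks translation invariance belongs to a continuous group orbit of solutions, and a secondary instability may set it moving along that orbit (Iooss 1986; Krupa 1990). For time-periodic patterns, the outcome depends on the spatio-temporal symmetries as well as the spatial ones.

Rucklidge and Silber (1997), hereafter RS, analysed three such patterns from convection. They considered instabilities that have Floquet multiplier (FM) $+1$ and preserve the spatial period. Under these assumptions PW can drift, APW cannot, and AR drift in one of six cases. The speed is always of order $|\mu|^{1/2}$. RS excluded Hopf bifurcations, and proposed spatial period-multiplying and hexagonal patterns as further problems.

A general reduction theory has since been developed by Lamb and Melbourne (1999, 2007), Wulff *et al* (2001) and Lamb *et al* (2003, 2006). It converts each instability into an equivariant bifurcation problem and shows how to compute the drift of a given branch. It does not say which branches exist. Period-multiplying has been studied for various patterns by Tse *et al* (2000), Matthews (2004), Kogure and Ikeda (2021) and Rudge and McKenzie (2023), largely through the equivariant branching lemma (Golubitsky *et al* 1988). That lemma can neither exclude drift nor find the branches of submaximal symmetry that are known to occur for finite groups (Field and Richardson 1992).

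In this paper we allow the periodic box to hold any number of cells, and we do not prescribe the symmetry of the bifurcating solutions. Drift is then governed by the lattice of resonances among the critical modes. The resulting exponents are analogous to the power relating polarization to order parameter in an improper ferroelectric (Levanyuk and Sannikov 1974). The reduction methods are known. As far as we know, the drift criteria and exponents of sections 3 and 4, and the dichotomy of section 5, are new.

Section 2 sets up the method and applies it to PW. Sections 3 and 4 treat steady period-multiplying instabilities of APW and AR. Section 5 treats oscillatory instabilities of general patterns, and section 6 records what remains open.

## 2. Two dimensions: period-multiplying of pulsating waves

We scale the spatial period to 1 and take a box of any fixed integer side $N$. Let $\Delta$ be the group of horizontal isometries that fix the $T$-periodic pattern $U_0(t)$ at all times. Let $U_0(t)=\sigma U_0(t+T/n)$ generate its spatio-temporal symmetries, and put $\Sigma=\langle\Delta,\sigma\rangle$. The linear part $\bar\gamma$ of an isometry $\gamma$ acts on the space $W$ of horizontal vectors.

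Advancing by one $n$th of a period, applying $\sigma$, and reducing to the centre manifold in a Poincaré section gives (RS; Wulff *et al* 2001)
$$a_{j+1}=g(a_j;\mu),\qquad c_{j+1}=c_j+\bar\sigma^{-j}h(a_j;\mu).\tag{1}$$
Here $a_j$ lies in the critical eigenspace $V$, $c_j\in W$ is the position of the pattern, and
$$g(\delta a)=(\sigma\delta\sigma^{-1})\,g(a),\qquad h(\delta a)=\bar\delta\,h(a),\qquad\delta\in\Delta.\tag{2}$$
The *drift* is the long-time mean of $c_{j+1}-c_j$. Our results concern sufficiently smooth families (1) that satisfy (2).

Put $L=Dg(0;0)$. The pairs $(\delta\sigma^j,j)$ form a group $\Gamma$, which acts on $V$ by $\delta L^j$ and on $W$ by linear parts. We also write $L$ for the element $(\sigma,1)$. The central element $(1,n)$ acts as the linearized return map. Lamb and Melbourne (1999) show that generically $\Gamma$ acts orthogonally and irreducibly on $V$, in one of two ways. Either the action is absolutely irreducible, so the FM is $\pm1$, or it is of complex type. We call these cases *steady* and *oscillatory*. The translation by $x$ acts on a critical mode as $e^{2\pi ik\cdot x}$, with $k$ rational. The instability is *period-multiplying* if $k$ is not an integer vector.

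In the steady case we seek *primary branches*, meaning periodic orbits of $g$ of any fixed period that shrink to zero with $\mu$. We use Lyapunov–Schmidt reduction on sequences (compare Ciocci and Noldus 2004).

Let $M$ be any multiple of the orders of $L$ on $V$ and of $\bar\sigma$. On $M$-periodic sequences, let $\delta$ act by $a_j\mapsto(\sigma^j\delta\sigma^{-j})a_j$, and let $L$ act by the shift $a_j\mapsto a_{j+1}$. By (2), the equations $g(a_{j-1})-a_j=0$ and the drift $M^{-1}\sum\bar\sigma^{-j}h(a_j)$ are both $\Gamma$-equivariant. The linearized equations are an orthogonal map minus the identity, with kernel $\{a_j=L^jv\}\cong V$. The reduction therefore yields exactly $\Gamma$-equivariant maps $f$ and $H$ such that the orbits and their drifts are given by
$$f(v;\mu)=0,\qquad\text{drift}=H(v;\mu)\in W.\tag{3}$$
By uniqueness in the implicit function theorem, the germs of $f$ and $H$ do not depend on $M$.

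The terms of each degree in $(f,H)$ are the $\Gamma$-averages of those in $(L^{-1}g-\mathrm{id},h)$, plus a polynomial in coefficients of lower degree. Hence generic or open conditions on the Taylor coefficients of $(f,H)$ are generic or open conditions on (1). In a period-multiplying instability $f(0;\mu)=0$, and we choose the parameter so that $Df(0;\mu)=\mu I$.

If $g$ is first put in normal form (Lamb 1996; Lamb and Melbourne 1999), then $f$ agrees with $L^{-1}g-\mathrm{id}$ to any prescribed order. The eigenvalues of $Df$ computed below are real to leading order, so their signs determine stability.

Call an element of $\Gamma$ a *half-turn* if it acts on $W$ as $-I$. We use two rules.

(i) A zero of $f$ that is fixed by a half-turn does not drift, since $H=-H$ there.

(ii) Let $v=\epsilon\zeta+O(\epsilon^2)$, $|\mu|=\epsilon^2$, be a branch. Let $\Psi:V\to W$ be a homogeneous equivariant of degree $d$ with $\Psi(\zeta)\ne0$. Adding a multiple of $\Psi$ to $H$ changes the coefficient of $\epsilon^d$ in the drift, so generically the speed is at least of order $|\mu|^{d/2}$. It has exactly this order if there is no equivariant of lower degree.

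For PW, $\Delta=\mathbb Z$, $\sigma$ is a reflection and $n=2$, so $L$ is a half-turn. If $k=\frac12$, the unit translation $\tau$ acts as $-I$ and $L=\pm I$. Then $L$ or $\tau L$ acts trivially, so $H\equiv0$.

If $k$ has denominator $q\ge3$, then $V=\mathbb C$ and $\tau$ is a rotation of order $q$. Since $L$ reverses this rotation, it is a reflection, and $\Gamma$ acts as $D_q$. With $z=re^{i\theta}$,
$$\operatorname{Im}(\bar zf)=(D+o(1))\,r^q\sin q\theta,\tag{4}$$
where generically $D\neq0$. Every small zero therefore lies on a reflection axis, and is fixed by a half-turn.

Thus no primary branch drifts in a generic steady period-multiplying bifurcation of PW.

## 3. Three dimensions: period-multiplying of alternating pulsating waves

We identify the horizontal plane with $\mathbb C$. For APW, $\Delta=\mathbb Z[i]$, $\sigma$ is the clockwise quarter turn $\rho$, and $n=4$. The wavevectors in $V$ are $\pm k$ and $\pm ik$. The *resonances*
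$$R=\{\nu\in\mathbb Z[i]:\nu k\in\mathbb Z[i]\}$$
form an ideal, generated by the denominator $\alpha$ of $k$. Up to units and mirror images, $\alpha=a+ib$ with $a\ge b\ge0$.

If $2k\in\mathbb Z[i]$, then $L^2$ commutes with the action of $\Gamma$, so $L^2=\pm I$. The translation by $1$ (if $\alpha=1+i$) or by $1+i$ (if $\alpha=2$) acts as $-I$. Hence some half-turn acts trivially, and $H\equiv0$.

Otherwise the four wavevectors are distinct. Each has an abelian stabilizer in $\Gamma$ and so occurs once, giving $V=\mathbb C^2$. The map $L^2$ reverses the rotations of each coordinate plane, so it is a reflection there and the FM is $+1$. In suitable coordinates, the translation by $x$ and the map $L$ act as
$$(z_1,z_2)\mapsto(e^{2\pi ik\cdot x}z_1,\ e^{2\pi i(ik)\cdot x}z_2),\qquad L(z_1,z_2)=(z_2,\bar z_1).$$

Write $z_l=r_le^{i\theta_l}$. For $\nu=\nu_1+i\nu_2$, put $|\nu|=|\nu_1|+|\nu_2|$ and $z^\nu=r_1^{|\nu_1|}r_2^{|\nu_2|}e^{i\nu\cdot\theta}$. This monomial is translation invariant exactly when $\nu\in R$. By duality, the translations realize every phase shift that preserves these monomials. Therefore, if $z_1z_2\neq0$,
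$$z\text{ is fixed by a half-turn}\iff\sin(\nu\cdot\theta)=0\text{ for all }\nu\in R.\tag{5}$$

The least length of a nonzero resonance is $\ell=a+b$. Indeed $|(1+i)\alpha|=2a$, and multiplying $\alpha$ by a Gaussian integer of modulus at least 2 gives length at least $\sqrt2\,\ell$. So the shortest resonances are $\pm\alpha$ and $\pm i\alpha$, together with $\pm2a$ and $\pm2ai$ when $a=b$.

An equivariant $V\to W$ is translation invariant and odd under conjugation, so its degree is at least $\ell$. Conversely, suppose that the orbit of $\nu\in R$ under the linear parts is $\{\pm\nu,\pm\tilde\nu\}$. On the span of $\operatorname{Im}z^\nu$ and $\operatorname{Im}z^{\tilde\nu}$, translations act trivially and half-turns act as $-I$, so this span is a copy of $W$. We obtain an equivariant $\Psi_\nu$ of degree $|\nu|$ that is nonzero wherever $\operatorname{Im}z^\nu\ne0$.

The functions $Y_l=\operatorname{Im}(\bar z_lf_l)$ are also translation invariant and odd under conjugation. Their Taylor expansions to order $K$ are therefore finite sums
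$$Y_l=\sum_{\nu\in R/\pm}C_{l\nu}(r_1^2,r_2^2;\mu)\,|z^\nu|\sin(\nu\cdot\theta)+E_l.\tag{6}$$
Let $\nu',\nu''$ be a basis of $R$, and put $S'=\sin(\nu'\cdot\theta)$ and $S''=\sin(\nu''\cdot\theta)$. The remainder $E_l$ vanishes at points fixed by a half-turn, so it is $O(|z|^K)(|S'|+|S''|)$.

**Locking criterion.** *Consider zeros of $f$ that tend to the origin, along which $|z^{\nu'}|$ and $|z^{\nu''}|$ are bounded below by a power of $|z|$. Suppose that every nonzero $\nu\in R$ other than $\pm\nu',\pm\nu''$ satisfies $|z^\nu|=o(|z^{\nu'}|)$, and also $|z^\nu|=o(|z^{\nu''}|)$ unless $\nu\in\mathbb Z\nu'$. Then, generically, these zeros are eventually fixed by half-turns.*

To see this, let $X=(|z^{\nu'}|S',\,|z^{\nu''}|S'')$. If $\nu=s\nu'+t\nu''$, then $|\sin(\nu\cdot\theta)|\le|s||S'|+|t||S''|$. For large $K$, equation (6) therefore reads $0=CX+o(|X|)$, where $C$ is the matrix of the constant terms of $C_{l\nu'}$ and $C_{l\nu''}$. This matrix is generically invertible, because for the gradient of $\sum_{\nu\in R,\,|\nu|\le K}\operatorname{Re}z^\nu$ its columns are $-2\nu'$ and $-2\nu''$. Hence $X=0$, and (5) applies.

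### 3.1. The case $a>b$

We show that all small zeros are fixed by half-turns. Take any sequence of nontrivial zeros tending to the origin. After applying $L$ and passing to a subsequence, $r_2/r_1$ has a limit in $[0,1]$. If the limit is positive, the locking criterion applies with the basis $\alpha,i\alpha$. We may therefore assume that $r_2=o(r_1)$.

When $\ell\ge5$, the terms up to cubic order are
$$f_1=z_1(\mu+Pr_1^2+Qr_2^2)+\cdots,\qquad f_2=z_2(\mu+Qr_1^2+Pr_2^2)+\cdots.\tag{7}$$

Suppose first that $\gcd(a,b)>1$. Then some translation rotates $z_2$ alone, so $f_2$ vanishes when $z_2=0$. There are three possibilities.

- If $\ell\ge5$, then $f_1=0$ gives $\mu=-(P+o(1))r_1^2$. Hence $f_2=(Q-P+o(1))r_1^2z_2$.
- If $\alpha=4$, each $f_l$ has an extra term $D\bar z_l^3$. Zeros with $z_2\ne0$ would then require $|P-Q|=|D|$.
- If $\alpha=3$, then $f_l=\mu z_l+D\bar z_l^2+\cdots$. Hence $|\mu|=(|D|+o(1))r_1$ and $f_2=\mu z_2(1+o(1))$.

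In each case $z_2=0$ generically. On that plane the translations and half-turns act as $D_q$, where $q\ge3$ is the order of $k$ modulo $\mathbb Z[i]$. Equation (4) then shows that the zeros are fixed by half-turns.

Now suppose that $\gcd(a,b)=1$, and put $q=a^2+b^2$. The ring $\mathbb Z[i]/(\alpha)$ is $\mathbb Z/q$. After conjugating $z_2$ if necessary,
$$R=\{\nu:\nu_1+m\nu_2\equiv0\bmod q\},\qquad q\mid m^2+1,\qquad2\le m<q/2.$$
The leading term of $f_2(z_1,0)$ is $Dz_1^m$, and generically $D\ne0$.

The values $m=2$ and $m=3$ correspond to $\alpha=2+i$ and $\alpha=3+i$. For these, $f_1=0$ gives $\mu=O(r_1^{m-1})$. Then $f_2=Dz_1^m+o(r_1^m)\neq0$, so no such sequence exists.

If $m\ge4$, then $\ell\ge5$, and (7) gives
$$0=f_2=(Q-P+o(1))\,r_1^2z_2+(D+o(1))\,z_1^m.$$
Thus $r_2$ has exact order $r_1^{m-2}$, and $|z^\nu|$ has exact order $r_1^{w(\nu)}$, where
$$w(\nu)=|\nu_1|+(m-2)|\nu_2|.$$

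Write $q=mt+s$ with $0<s<m$ and $t\ge2$. The integer $(m^2+1)/q$ is less than $m-1$ and is inverse to $q$ modulo $m$, so $s\ne m-1$. Also $q\ne2m+1$, since otherwise $q$ would divide 5. The basis $\nu'=(m,-1)$, $\nu''=(s,t)$ of $R$ therefore satisfies
$$w(\nu')=2m-2\le s+(m-2)t=w(\nu'')<q.$$
Moreover,
$$w(\nu''+\nu')=w(\nu'')+2,\qquad w(\nu''-\nu')=w(\nu'')+2(m-1-s).$$
By convexity, $\nu''$ is the unique minimizer of $w$ on $\nu''+\mathbb Z\nu'$. If $|\nu_1+m\nu_2|\ge2q$, then $w(\nu)\ge(1-2/m)\,2q\ge q$. Hence $w(\nu)>w(\nu'')$ for every $\nu\notin\mathbb Z\nu'$ other than $\pm\nu''$. The locking criterion applies, which completes the case $a>b$.

### 3.2. The case $a=b$

Let $\alpha=p(1+i)$, and suppose first that $p\ge3$. Zeros with $r_2=o(r_1)$ are fixed by half-turns, exactly as above. For zeros with comparable amplitudes and $P^2\neq Q^2$, the equations $\operatorname{Re}(\bar z_lf_l)=0$ determine the amplitudes as functions of the phases. They give $r_l=r+O(r^2)$, where $r^2=-\mu/(P+Q)$.

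The first phase-dependent terms in $f_1$ are $\bar z_1^{2p-1}$, $\bar z_1^{p-1}z_2^p$ and $\bar z_1^{p-1}\bar z_2^p$, with independent real coefficients. With $\phi_l=p\theta_l$, we have at leading order
$$\begin{aligned}Y_1/r^{2p}&=A\,(\tfrac12\sin2\phi_1+B\sin\phi_1\cos\phi_2+C\cos\phi_1\sin\phi_2),\\Y_2/r^{2p}&=A\,(\tfrac12\sin2\phi_2+B\sin\phi_2\cos\phi_1-C\cos\phi_2\sin\phi_1).\end{aligned}\tag{8}$$
We assume that $AC\neq0$ and $B^2+C^2\neq1$. Put $\psi_1=\phi_1+\phi_2$ and $\psi_2=\phi_1-\phi_2$. The equations $Y_1\pm Y_2=0$ become
$$(\cos\psi_2+B)\sin\psi_1-C\sin\psi_2=0,\qquad(\cos\psi_1+B)\sin\psi_2+C\sin\psi_1=0.\tag{9}$$
The solutions with $\sin\psi_1=\sin\psi_2=0$ are simple. By (5) and uniqueness, they continue to zeros of $f$ that are fixed by half-turns.

At any other solution both sines are nonzero. With $t=\sin\psi_2/\sin\psi_1$ we have $\cos\psi_2=Ct-B$ and $\cos\psi_1=-C/t-B$. Thus $\sin^2\psi_2$ equals both $1-(Ct-B)^2$ and $t^2-(C+Bt)^2$. The difference and the sum of these expressions give
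$$(1+C^2-B^2)(1-t^2)+4BCt=0,\qquad2\sin^2\psi_2=(1+t^2)(1-B^2-C^2).$$
Such solutions therefore exist if and only if
$$B^2+C^2<1.\tag{10}$$
There are then four of them, forming one orbit under $L$.

At these solutions the Jacobian determinant of (9) is
$$-C^2(\sin^2\psi_1+\sin^2\psi_2)-\sin^2\psi_1\sin^2\psi_2<0.$$
They therefore continue to a branch of saddles of $f$. Since $\Psi_\alpha\ne0$ on this branch, rule (ii) gives speed of order $|\mu|^p$.

When $p=2$, the three resonant terms are cubic. The same calculation, with $A$ as the small parameter, gives nondegenerate zeros of the cubic truncation when (10) holds and $A$ is small. These zeros persist for an open set of coefficients, and rule (ii) applies again.

We have proved the following.

*In a generic steady period-multiplying bifurcation of APW, no primary branch drifts unless $\alpha=p(1+i)$ with $p\ge2$. For each such $\alpha$, a non-empty open set of systems has a branch that drifts with speed of order $|\mu|^p$. For $p\ge3$ this branch exists exactly when (10) holds, is unique up to symmetry, and is a saddle.*

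Such a mode fits in the box when $2p$ divides $N$. The first example is $k=(\frac14,\frac14)$ in a box of $4\times4$ cells.

## 4. Additional spatial symmetries: period-multiplying of alternating rolls

For AR, $\Delta$ also contains the reflections $\kappa_x:x\mapsto\frac12-x$ and $\kappa_y:y\mapsto\frac12-y$. The element $\kappa_x\kappa_y\rho^2$ is the translation by $(\frac12,\frac12)$. The translations in $\Sigma$ therefore have dual lattice $\Lambda^*=(1+i)\mathbb Z[i]$, and we take wavevectors modulo $\Lambda^*$.

Cases A and B of RS are those with $k\in\mathbb Z^2$. Table 1 lists all other steady instabilities.

**Table 1.** Steady period-multiplying instabilities of AR, with $k$ given up to symmetry and $j/q$ in lowest terms. "Always" and "never" refer to generic systems. "Open set" means at least for a non-empty open set of systems.

| Case | Wavevector | FM | $\dim V$ | Drifting primary branch | Speed |
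|---|---|---|---|---|---|
| C+ | $(j/q,0)$ with $j$ even, or $(j/q,j/q)$; $q\ge3$; even parity | $+1$ | 4 | never | none |
| C− | as C+, with odd parity | $+1$ | 4 | always | $\lvert\mu\rvert^{q/2}$ |
| D | $(j/q,0)$ with $j$ odd; $q\ge2$ | $+1$ | 4 | open set | $\lvert\mu\rvert^{q}$ |
| E(+1) | $(\frac12,\frac12)$ | $+1$ | 4 | always | $\lvert\mu\rvert$ |
| E(−1) | $(\frac12,\frac12)$ | $-1$ | 4 | open set | $\lvert\mu\rvert$ |
| F | $(\beta,\frac12)$, $0\le\beta<\frac12$ | $-1$ | 4 or 8 | always if $\beta\ne\frac14$; open set if $\beta=\frac14$ | $\lvert\mu\rvert$ |
| G | trivial stabilizer in $D_4$ | $+1$ | 8 | always, for a positive proportion of $k$ | see 4.4 |

### 4.1. Symmetry lines: cases C and D

Let the FM be $+1$, so that $\Gamma$ acts through $\Sigma$. A rotation fixes $k\notin\mathbb Z^2$ only in case E. Otherwise the stabilizer of $k$ in $D_4$ is trivial (case G) or is generated by one reflection.

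In the latter situation $V=\mathbb C^2$. Up to symmetry, the reflection is represented either by $\kappa=\kappa_y$, with $k_y\in\mathbb Z$, or by the glide $\kappa=\kappa_y\rho$, with $k_x-k_y\in\mathbb Z$. The element $\kappa$ multiplies $z_1$ by a scalar $\lambda$, and $\rho^2$ conjugates $z_1$, so $(\kappa\rho^2)^2$ fixes $z_1$. For the glide, this square is the translation by $(-\frac12,\frac12)$, so $k_x-k_y$ must be even.

We may thus take $k=(j/q,0)$ with $\lambda=\pm1$, or $k=(j/q,j/q)$ with $\lambda=\pm e^{\pi ij/q}$. Each choice induces an absolutely irreducible representation. Section 3 applies to the orientation-preserving subgroup of $\Sigma$, with $\alpha$ the denominator of $k/(1+i)$. This denominator is $q$ in case C and $q(1+i)$ in case D.

In case C, define the parity to be $\lambda^q=\pm1$. Odd parity occurs for every $q$, and even parity only for odd $q$.

For even parity, $\operatorname{Re}(z_1^q+z_2^q)$ is $\Sigma$-invariant. The nondegeneracy conditions of section 3.1 therefore remain generic, and no primary branch drifts.

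For odd parity, the plane $z_2=0$ is a fixed-point subspace on which $D_{2q}$ acts. The equivariant branching lemma gives a pitchfork along the axis of $\kappa\rho^2:z_1\mapsto\lambda\bar z_1$. On this axis $z_1^q$ is imaginary, so $\Psi_{(q,0)}\neq0$ and the speed has order $|\mu|^{q/2}$. The branch is stable for all systems near
$$f_1=z_1(\mu-r_1^2-2r_2^2)-\bar z_1^{2q-1},$$
for which the leading-order eigenvalues are $-2\mu$, $-\mu$, $-\mu$ and $-2q\mu^{q-1}$.

In case D, $\kappa_x\kappa_y$ acts as $z_l\mapsto e^{\pi ij/q}\bar z_l$, and $\kappa_x$ multiplies $z_2$ by $\lambda$. With $\phi_l=q\theta_l$, the reflection $\kappa_y$ therefore acts, up to a translation, as $(\phi_1,\phi_2)\mapsto(\phi_1,\pi-\phi_2)$. It must preserve $Y_1$ and reverse $Y_2$. In (8), with $p=q$, this forces $B=0$ and leaves $A$ and $C$ free. By section 3.2, a branch with speed of order $|\mu|^q$ exists on an open set. For $q\ge3$ it exists exactly when $|C|<1$.

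### 4.2. Period-doubling in both directions: case E

Here the unit translations act as $-I$. The commuting involutions $\kappa_x$ and $\kappa_y$ satisfy $L\kappa_yL^{-1}=\kappa_x$ and $L\kappa_xL^{-1}=-\kappa_y$, so $L$ permutes their four joint eigenspaces cyclically. Thus $V=\mathbb R^4$, with
$$\kappa_x=\operatorname{diag}(1,1,-1,-1),\qquad\kappa_y=\operatorname{diag}(1,-1,-1,1),\qquad Lx=(\pm x_4,x_1,x_2,x_3),$$
where the sign is the FM. The function $H$ is even, and
$$\Psi=(x_2x_3\mp x_1x_4,\ x_1x_2-x_3x_4)$$
is equivariant.

For FM $+1$, the vector $(1,1,1,-1)$ spans the fixed-point subspace of $-\kappa_yL$, and $\Psi=(2,2)$ there. Hence there is always a branch that drifts along a diagonal, with speed of order $|\mu|$.

For FM $-1$, the equivariant map $f_l=x_l(\mu-x_l^2-2x_{l+2}^2)$, with indices modulo 4, has the nondegenerate stable zero $\sqrt\mu\,(1,1,0,0)$. Since $\Psi\ne0$ there, an open set of systems has a branch with speed of order $|\mu|$.

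### 4.3. Temporal period-doubling: case F

Let the FM be $-1$. The elements $(x,j)\in\Gamma$ whose spatial part is a translation act on a critical mode by a character
$$\chi_k(x,j)=e^{2\pi ik\cdot x+\pi ij/4}.$$
Here $j\equiv0\bmod4$ if $x\in\mathbb Z^2$, and $j\equiv2\bmod4$ otherwise. It follows that
$$\bar\chi_k=\chi_{(0,1)-k},\qquad\chi_k^3=\chi_{3k-(0,1)}.$$

Absolute irreducibility requires $k+\bar\gamma k\equiv(0,1)$ for some $\bar\gamma\in D_4$. This is impossible for $-I$ and for the diagonal reflections. For the other five elements it forces $k_x$ or $k_y$ to lie in $\frac12+\mathbb Z$. Up to symmetry, then, $k=(\beta,\frac12)$ with $0\le\beta\le\frac12$, and $\beta=\frac12$ is case E.

For $\beta<\frac12$ we have $V=V_1\oplus\dots\oplus V_4$. The space $V_1$ carries the wavevectors $(\pm\beta,\frac12)$, and the others are its images under $L$. It is a line if $\beta=0$. Otherwise it is a plane on which $\kappa_x$ acts as a reflection.

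Each $V_l$ corresponds to one side of the square $\max(|k_x|,|k_y|)=\frac12$. If $w_l$ is the outward normal to that side, then $\Psi=\sum|v_l|^2w_l$ is equivariant. No equivariant has lower degree, because $L^4=-I$ on $V$.

Choose a unit vector $\zeta\in V_1$ fixed by $\kappa$, where $\kappa$ is $\kappa_x$ or $\kappa_xL^4$. For the equivariant map
$$f_l=v_l(\mu-2|v|^2+|v_l|^2),$$
the point $\sqrt\mu\,\zeta$ is a zero that is nondegenerate within $\operatorname{Fix}(\kappa)$. Since $\Psi(\zeta)\neq0$, an open set of systems has a branch with speed of order $|\mu|$.

For general $f$, the cubic terms evaluated at $\zeta$ involve only the characters $\chi_k^{\pm1}$ and $\chi_k^{\pm3}$. The wavevector $(3\beta,\frac12)$ occurs in $V_2\oplus V_3\oplus V_4$ only if $3\beta\pm\beta$ is an odd integer, that is, only if $\beta=\frac14$. For every other $\beta$, the cubic terms map $\zeta$ into $V_1\cap\operatorname{Fix}(\kappa)=\mathbb R\zeta$. The existence of a nondegenerate zero of the cubic truncation on this line is then a polynomial non-vanishing condition. The example satisfies it, so the drifting branch exists generically.

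### 4.4. General wavevectors: case G

Now $V=\mathbb C^4$, with wavevectors $(k_x,k_y)$, $(-k_x,k_y)$, $(k_y,k_x)$ and $(-k_y,k_x)$. We choose coordinates in which $\rho^2$ is conjugation. Each reflection permutes the four coordinate planes and fixes none of them. Every subgroup without a half-turn therefore has an even-dimensional fixed-point subspace, and the equivariant branching lemma yields no drifting branch.

The resonances form a lattice $R\subset\mathbb Z^4$. Equations (5) and (6) and the construction of $\Psi_\nu$ carry over. We encode $\nu$ by the two vectors
$$\xi=(\nu_1-\nu_2,\ \nu_3-\nu_4),\qquad\eta=(\nu_3+\nu_4,\ \nu_1+\nu_2).$$
The group $D_4$ acts by exchanging $\xi$ and $\eta$ and changing their signs, and
$$|\nu|=\max(|\xi_1|,|\eta_2|)+\max(|\xi_2|,|\eta_1|).$$
An integer pair $(\xi,\eta)$ represents a resonance exactly when $\xi\cdot k$ and $\eta\cdot k$ are integers and
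$$\xi_1\equiv\eta_2,\qquad\xi_2\equiv\eta_1,\qquad\xi\cdot k\equiv\eta\cdot k\pmod2.\tag{11}$$

We now construct wavevectors whose shortest resonances are independent but fail to generate $R$. Fix $S\ge10$. Take an integer $2\times3$ matrix with rows $(e,w)$ and $(e',w')$, where $e,e'\in\mathbb Z^2$, such that:

- the rows are congruent to $(1,0,1)$ and $(0,1,0)$ modulo 2;
- the three $2\times2$ minors have no common factor;
- $u=e+e'$ and $v=e-e'$ differ from $(S,0)$ and $(0,S)$ by at most $S/10$ in each entry;
- $|w|,|w'|\le S$.

Define $k$ by $e\cdot k=w$ and $e'\cdot k=w'$. For example, the rows $(5,6,5)$ and $(6,-5,-4)$ give $k=(1,50)/61$.

The condition on the minors means that $\xi\cdot k\in\mathbb Z$ exactly when $\xi\in\mathbb Ze+\mathbb Ze'$. This lattice contains none of $(1,0)$, $(0,1)$ and $(1,\pm1)$, so $k$ belongs to case G. The denominator $q=|\det(e,e')|$ of $k$ lies between $0.4S^2$ and $S^2$. On the lattice we have $\xi\cdot k\equiv\xi_1\bmod2$, so (11) gives
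$$R=\{(m_1u+m_2v,\ m_3u+m_4v):m_l\in\mathbb Z,\ \textstyle\sum m_l\text{ even}\}.$$

Let $\nu^1,\dots,\nu^4$ be the resonances $(u,\pm v)$ and $(v,\pm u)$. They are independent, and with their negatives they form one orbit of $D_4$. Their common length $\ell$ lies between $0.9S$ and $1.2S$. Every other nonzero resonance has length at least $1.6S$, because $|m_1u+m_2v|\ge0.8S(|m_1|+|m_2|)$, while $(u,\pm u)$ and $(v,\pm v)$ have length at least $1.8S$. Finally,
$$\nu^*=\tfrac12(\nu^1+\nu^2+\nu^3+\nu^4)=(u+v,0)$$
belongs to $R$ and has length at most $2.4S$.

Since $\ell\ge5$, the cubic truncation is $f_l=z_l(\mu+\sum_mP_{lm}r_m^2)$. The matrix $(P_{lm})$ has equal row sums and is generically invertible. So, for one sign of $\mu=\pm\epsilon^2$, the amplitude equations have a solution $r_l=\epsilon r_0+O(\epsilon^2)$ for all phases. Equation (6) becomes
$$\sum_mC_{lm}\sin(\nu^m\cdot\theta)=O(\epsilon).$$
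The matrix $(C_{lm})$ is generically invertible. Indeed, the group average of $\operatorname{Re}z^{\nu^1}$ is $\frac14\sum\pm\operatorname{Re}z^{\nu^m}$, and its gradient gives columns proportional to the $\nu^m$.

The leading-order equations thus have a simple zero with $\nu^1\cdot\theta=\pi$ and $\nu^m\cdot\theta=0$ for $m>1$. This zero continues to a primary branch. At the zero $\nu^*\cdot\theta=\pi/2$, so $\Psi_{\nu^*}\neq0$. By rule (ii), the branch drifts with speed at least of order $\epsilon^{2.4S}$.

For an upper bound, (6) gives $\epsilon^\ell\sin(\nu^m\cdot\theta)=O(\epsilon^{1.6S})$ on the branch. Since $H$ has an expansion of the same form as (6), $H=O(\epsilon^{1.6S})$. The speed therefore has order $|\mu|^{d/2}$, with $d$ comparable to $\sqrt q$.

It remains to count these wavevectors. For each odd prime $p$, a proportion less than 1 and of size $O(p^{-2})$ of matrices has rank below 2 modulo $p$. Ekedahl (1991) shows that the integer points reducing into a fixed variety of codimension two, modulo some prime above $p_0$, have upper density tending to zero as $p_0\to\infty$. Hence at least a constant multiple of $S^6$ matrices satisfy our conditions.

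Each wavevector arises from boundedly many of these matrices, since $k$ is bounded and determines $u$ and $v$. There are only $O(S^6)$ wavevectors with denominator at most $S^2$. So, when rational wavevectors are ordered by denominator, a positive proportion of them force a drifting branch.

## 5. Oscillatory instabilities on any lattice

Now let $\Sigma$ be any wallpaper group that contains a nontrivial rotation. Without such a rotation, symmetry would not prevent the basic pattern itself from drifting. Let the FM be $e^{2\pi i\omega}$ with $\omega$ irrational. We prove that generically exactly one of the following holds.

(a) *Some element of $\Gamma$ acts on $W$ as a nontrivial rotation and on $V$ as a complex scalar. Then every solution with $|a_j|\le r$ for all $j$ has mean speed $O((r+|\mu|)^K)$, for every $K$.*

(b) *There is a branch of invariant circles, of amplitude of order $|\mu|^{1/2}$, on which every solution drifts with speed of exact order $|\mu|$.*

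We first average the translation equation, in the manner of Lamb and Melbourne (2007). Shift the origin so that $g(0;\mu)=0$. On the $\Delta$-equivariant polynomials of a given degree in $(a,\mu)$, the operator $u\mapsto\bar\sigma^{-1}u\circ L$ is orthogonal. That space is therefore the sum of the fixed vectors of the operator and the range of the operator minus the identity. Working degree by degree, we obtain polynomials $u$ and $H$, with $H$ being $\Gamma$-equivariant, such that
$$h=H+\bar\sigma^{-1}u\circ g-u+O((|a|+|\mu|)^K).$$
The terms in $u$ telescope in (1), leaving
$$\frac{c_J-c_0}{J}=\frac1J\sum_{j<J}H(L^{-j}a_j;\mu)+O(1/J)+O((r+|\mu|)^K).\tag{12}$$

Since $\omega$ is irrational, $H$ is invariant under multiplication of $a$ by unit scalars. In case (a) its values are therefore fixed by a nontrivial rotation. Hence $H=0$, and the estimate in (a) follows.

For (b) we use the equivariant Hopf theorem for maps satisfying (2) (Lamb *et al* 2003, using the persistence results of Field 1996). It applies when $\mathbb C\zeta$ is the fixed-point subspace of a subgroup of $\Gamma\times S^1$. Generically there is then a branch of invariant circles within $o(\epsilon)$ of the finite union $\bigcup_j\epsilon L^jS^1\zeta$, where $\epsilon$ has order $|\mu|^{1/2}$.

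For an orbit on this branch that starts near $\epsilon S^1\zeta$, the points $L^{-j}a_j$ remain within $o(\epsilon)$ of that circle. The polynomial $H$ has no terms of degree 0 or 1 in $a$. So (12) gives drift $\epsilon^2H_2(\zeta)+o(\epsilon^2)$, where $H_2$ is the quadratic part of $H$. When (a) fails, it therefore suffices to find such a vector $\zeta$ and an $S^1$-invariant quadratic equivariant $\Psi$ with $\Psi(\zeta)\ne0$.

Multiplying the action of $(\gamma,j)$ by $e^{-2\pi i\omega j/n}$ makes $V$ an irreducible unitary representation of $\Sigma$. Let $U$ be the eigenspace of the translations of $\Sigma$ that has wavevector $k$. Let $\Sigma_k$ be its stabilizer, and let $\Pi_k$ be the group of linear parts of $\Sigma_k$. Three facts will be used.

- The group $\Sigma_k$ acts irreducibly on $U$. Its orientation-preserving elements commute on $U$ and have index at most two, so $\dim U\le2$.
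- The translations, combined with suitable scalars, have fixed-point subspace $U$.
- Any $\Sigma_k$-equivariant quadratic map $U\to W$ extends to a $\Sigma$-equivariant one on $V$, by summing over the images of $U$.

Suppose first that $\dim U=1$ and that $\Pi_k$ contains no nontrivial rotation. Then $\Pi_k$ fixes a vector $w\ne0$ in $W$. Taking $\Psi=|z|^2w$ on $U$ gives (b).

Suppose next that $\dim U=1$ and that $\Pi_k$ contains a rotation of prime order $e$, so $e$ is 2 or 3. Let $\gamma\in\Sigma$ be a rotation of maximal order, and let $\gamma_0$ be a power of $\gamma$ of order $e$. Then $\gamma_0$ fixes every wavevector in $V$, and it acts by one scalar on $U,\gamma U,\gamma^2U,\dots$. If these spaces span $V$, we have (a).

Otherwise the wavevectors form two $\gamma$-orbits of equal size. A rotation of order 2 or 3 fixes at most three nonzero wavevectors modulo the dual lattice. There are therefore exactly two wavevectors, $k$ and $k'$, and $k-k'$ has order $e$. The ratio of the two eigenvalues of $\gamma_0$ is an $e$th root of unity, so a translation can cancel it. Again we have (a).

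Finally, suppose that $\dim U=2$. Then $\Pi_k$ is dihedral of order $2e$, with $e\in\{2,3,4,6\}$. A rotation $\gamma\in\Sigma_k$ of order $e$ has two distinct eigenlines in $U$, and the reflections exchange them. In the corresponding coordinates, $\gamma$ multiplies $z_1\bar z_2$ by an $e$th root of unity $\lambda\ne1$, and the reflections act on $z_1\bar z_2$ antilinearly.

If $\lambda$ has order $e$, then $\lambda=\exp(\pm2\pi i/e)$. The plane of values of $z_1\bar z_2$ is then a copy of $W$, which defines $\Psi$. An eigenvector $\zeta$ of a reflection or glide spans a fixed-point subspace and has $z_1\bar z_2\neq0$. This gives (b).

If $\lambda$ has smaller order, then $e$ is 4 or 6. By the crystallographic restriction, $\Pi_k$ is then the whole point group, so $V=U$. A nontrivial power of $\gamma$ acts as a scalar, and we have (a). This completes the proof.

For APW, alternative (b) holds exactly when $2k\notin\mathbb Z^2$. The same argument in one horizontal dimension gives (b) for PW exactly when $2k\notin\mathbb Z$.

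For AR, (b) holds exactly when $k\notin\mathbb Z^2$. If $k\in\mathbb Z^2$, then $L^2$ commutes with the action of $\Gamma$ and is a scalar. If $k\in(\frac12,\frac12)+\mathbb Z^2$, every half-turn is a scalar multiple of $L^2$ or of $\kappa_x\kappa_y$. These anticommute with $\kappa_x$ and with $L$ respectively, so no rotation acts as a scalar. No other $k$ is fixed by a rotation.

The bound in (a) cannot be replaced by zero, because of phase locking (compare Lamb *et al* 2006). For APW with $k=0$, take
$$g=e^{2\pi i(\omega_0+\mu)}(1+\mu-|z|^2)z,\qquad h=z/(1-z),$$
with $\omega_0$ irrational. Suppose that $\omega_0+\mu=(4s-1)/(4m)$, where $s$ is an integer and $m$ is a power of two. Averaging $i^jh(z_j)$ on the circle $|z|=\sqrt\mu$ gives drift $z_0^m/(1-z_0^{4m})\ne0$. Such values of $\mu$ are dense.

## 6. Conclusion

We have extended the drift analysis of RS to arbitrary rational Bloch wavevectors and to all generic critical Floquet multipliers. Their finding that APW do not drift survives steady period-multiplying except for the denominators $p(1+i)$ with $p\ge2$, and it fails for each of those. Their single drifting case for AR is joined by infinitely many others. These include stable branches with arbitrarily high drift exponents, and branches forced by the arithmetic of the resonance lattice. Every generic oscillatory period-multiplying instability of AR creates a drifting branch. The oscillatory dichotomy also applies to patterns on the hexagonal lattice.

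Three questions remain open. In case G we have given a sufficient condition for drift, and a necessary and sufficient condition is still lacking. Our negative results for steady bifurcations concern primary branches, and leave open the drift of more complicated nearby solutions. Finally, we have not determined which wavevectors and coefficients are selected by the equations of convection.
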